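# Poisson isotopies of moduli spaces of flat connections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Sigma$ be a closed surface of genus at least two, $G$ a nonabelian compact connected Lie group, and $N$ the singular moduli space of flat connections on the trivial $G$-bundle over $\Sigma$. We prove that no non-central mapping class acts on $N$ by a map which is Poisson isotopic to the identity, or by a uniform limit of such maps. This follows from a symplectic form of Dehn's lemma. A simple closed curve on the boundary of a 3-manifold bounds a disc if and only if the flat connections extending over the 3-manifold can be moved, by a Poisson isotopy, off the zero set of a certain Wilson loop of the curve. On the way we show that Poisson derivations of $C^\infty(N)$ are locally Hamiltonian, at the singular points as well.

## Introduction

A *Poisson isotopy* of a stratified symplectic space is a smooth path of automorphisms of its Poisson algebra, starting at the identity. In this paper we show that, up to such isotopies, the moduli space of flat connections on a surface still remembers the mapping class group, and the compressing discs of every 3-manifold bounded by the surface.

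Let $\Sigma$ be a closed oriented surface of genus $\ell\ge2$, with fundamental group $\pi$. Remove an open disc $\Delta$ to obtain $\Sigma^\circ$, and put $F=\pi_1(\Sigma^\circ)$. Let $G$ be a compact connected Lie group, with an invariant scalar product on its Lie algebra $\mathfrak g$. We write $N$ for the component of the trivial representation in $\operatorname{Hom}(\pi,G)/G$. The algebra $C^\infty(N)$ consists of the restrictions of smooth invariant functions on $\operatorname{Hom}(F,G)=G^{2\ell}$, and $C^\infty(\mathbb R\times N)$ is defined likewise. Huebschmann [14] constructed a Poisson bracket on $C^\infty(N)$ which makes $N$ a stratified symplectic space in the sense of [23]. He also proved that the mapping class group $\operatorname{Mod}(\Sigma)$ preserves it.

A Poisson isotopy of $N$ is a family $\Psi_t$, $t\in\mathbb R$, of Poisson automorphisms such that $\Psi_0=\mathrm{id}$ and $(t,x)\mapsto(t,\Psi_tx)$ induces an automorphism of $C^\infty(\mathbb R\times N)$. Hamiltonian flows, and in particular Goldman's twist flows [11], are examples. The maps $\Psi_1$ form a group. Let $\mathcal P$ be its closure in the homeomorphism group of $N$, for the uniform topology.

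To a closed curve $b$ in $\Sigma$ we attach the Wilson loop
$$W_b[\rho]=\det\tfrac12\bigl(1+\operatorname{Ad}\rho(b)\bigr)\in[0,1].$$
For $G=\mathrm{SU}(2)$ this is $\frac14(\operatorname{tr}\rho(b))^2$. Fix finitely many nonseparating simple closed curves $a_1,\dots,a_m$ whose Dehn twists generate $\operatorname{Mod}(\Sigma)$.

**Theorem 1.** *Let $G$ be nonabelian and let $\beta$ be a non-central mapping class. There is an index $i$ such that*
$$\max_N\,\bigl|W_{a_i}\circ\beta-W_{a_i}\circ\Psi\bigr|=1\qquad\text{for every }\Psi\in\mathcal P .$$
*In particular, for $\ell\ge3$ the action of $\operatorname{Mod}(\Sigma)$ on $N$ is faithful up to Poisson isotopy, and no nontrivial mapping class is a uniform limit of Poisson automorphisms isotopic to the identity.*

The centre of $\operatorname{Mod}(\Sigma)$ is trivial for $\ell\ge3$. For $\ell=2$ it is generated by the hyperelliptic involution [9], which acts trivially when $G=\mathrm{SU}(2)$. For abelian $G$ the whole Torelli group acts trivially. Thus neither hypothesis can be dropped.

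Theorem 1 comes from an intersection theorem. Given a compact connected oriented 3-manifold $C$ with $\partial C=\Sigma$, let $N_C\subset N$ consist of the classes of the representations which extend to $\pi_1(C)$. If $b$ bounds a disc in $C$, then $W_b=1$ on $N_C$. The following is a strong converse.

**Theorem 2.** *Let $G$ be nonabelian and let $b_1,\dots,b_s$ be disjoint simple closed curves in $\Sigma=\partial C$. The following are equivalent.*

1. *None of the $b_i$ bounds a disc in $C$.*
2. *For every $\Psi\in\mathcal P$, the functions $W_{b_1},\dots,W_{b_s}$ have a common zero on $\Psi(N_C)$.*

For $\mathrm{SU}(2)$ and a pants decomposition, the common zero set is the central fibre of the integrable system of Goldman and Jeffrey–Weitsman [15]. Theorem 2 decides, for every $C$, whether $N_C$ can be displaced from this fibre. It also shows that the Poisson isotopy class of the Lagrangian of a handlebody determines the handlebody; see (5.3).

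There are two obstacles to proving these statements by Floer theory. The space $N$ is singular, and the non-vanishing theorem we need concerns groups of rank one. Both are overcome by the next result.

**Theorem 3.** *Let $D_t$, $t\in\mathbb R$, be a smooth family of Poisson derivations of $C^\infty(N)$. Every point of $N$ has a neighbourhood $O$ on which $D_t=\{h_t,\cdot\}$ for some $h\in C^\infty(\mathbb R\times O)$.*

Here "smooth" means that $D_tf\in C^\infty(\mathbb R\times N)$ for every $f$. Because the Hamiltonians are smooth across the singularities, they can be restricted to the connections whose structure group reduces to $\mathrm{SU}(2)$ times a torus. From there they extend to the product of a torus with the *smooth* odd $\mathrm{SU}(2)$ moduli space of a larger surface. We choose that surface inside a closed aspherical 3-manifold built from $C$ and the $b_i$. Two deep results then supply the intersection point: the non-vanishing theorem of Kronheimer and Mrowka [16], and the Atiyah–Floer isomorphism of Daemi, Fukaya and Lipyanskiy [4]. They are quoted in (4.1) and (4.2).

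The question of faithfulness up to symplectic isotopy was raised by Dostoglou and Salamon [8] for the odd $\mathrm{SU}(2)$ moduli space. Smith [24] answered it in genus two. Daemi and Scaduto answered it in every genus [5], and later for an odd number of traceless punctures [6]. These results concern smooth moduli spaces in rank one. We owe to [5] the idea of combining [4] with [16]. Zentner [25] proved non-displaceability results on the singular $\mathrm{SU}(2)$ moduli space of a torus. Floer theory in a smooth space containing $\operatorname{Hom}(\pi,\mathrm{SU}(2))$ goes back to Manolescu and Woodward [18], and the use of a twisted torus to force a holonomy to be traceless goes back to Floer [10]. We do not treat nontrivial $G$-bundles.

Section 1 proves Theorem 3 and Section 2 carries out the reduction to rank one. Section 3 constructs the 3-manifolds. Theorems 2 and 1 are proved in Sections 4 and 5.

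## 1. Poisson derivations

Fix $[\phi]\in N$. Let $\mathfrak z_\phi$ be the Lie algebra of the centralizer of $\phi$, and let $K$ be the image of this centralizer in $\mathrm{SO}(\mathfrak g)$. The Lie algebra of $K$ is $\mathfrak k=\mathfrak z_\phi\cap[\mathfrak g,\mathfrak g]$. The group $K$ acts on the symplectic vector space $V=H^1(\pi,\mathfrak g_\phi)$ with quadratic momentum mapping $\mu$. Put
$$Z=\mu^{-1}(0),\qquad Q=Z/K .$$
The smooth functions on $Q$ are the restrictions of the functions in $C^\infty(V)^K$. By [14, (4.3)], a neighbourhood of $[\phi]$ is Poisson diffeomorphic to a neighbourhood of the vertex of $Q$. We write $Q^{\rm top}$ for the open dense stratum.

A complex structure on $\Sigma$ makes $V$ a unitary $K$-module, isomorphic to $H^{0,1}(\Sigma,\mathfrak g_\phi^{\mathbb C})$. A flat unitary bundle has degree zero, and its holomorphic sections are parallel. Applying Riemann–Roch to the isotypic components of $\mathfrak g^{\mathbb C}_\phi$ therefore gives a unitary isomorphism
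$$V\cong U\oplus iU,\qquad U=\mathfrak g^{\ell-1}\oplus\mathfrak z_\phi. \tag{1.1}$$
Up to sign, $\langle\mu(q+ip),x\rangle=(xq,p)$ for $x\in\mathfrak k$. Put $n=\dim U$ and $k=\dim K$.

The next two lemmas are of a known kind, cf. [12], [13]. We include their proofs.

**Lemma 1.2.** *The subscheme $\mathcal Z\subset U^{\mathbb C}\times U^{\mathbb C}$ defined by $\mu=0$ is a normal irreducible variety of dimension $2n-k$. Some point of $U$ has finite stabilizer.*

*Proof.* Apart from a vector space contributed by the centre, $\mathcal Z$ is a product over the simple ideals of $\mathfrak g$. So we may assume that $\mathfrak g$ is simple, and also that $\mathfrak k\neq0$. Consider
$$\mathcal I=\{(q,x)\in U^{\mathbb C}\times\mathfrak k^{\mathbb C}: x\ne0,\ xq=0\}.$$
Suppose that $\operatorname{ad}x$ has rank $c$ on $\mathfrak g^{\mathbb C}$ and rank $d$ on $\mathfrak k^{\mathbb C}$. Then $x$ has rank $(\ell-1)c+d$ on $U^{\mathbb C}$.

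Conjugate the semisimple part of $x$ into a fixed Cartan subalgebra of $\mathfrak k^{\mathbb C}$. At most $c/2$ positive roots of $\mathfrak g$ are nonzero on it, so it lies in a finite union of subspaces of dimension at most $c/2$. Only finitely many orbits have a given semisimple part, and the orbit of $x$ has dimension $d$. Hence the elements with given $c$ and $d$ form a set of dimension at most $d+c/2$. The corresponding part of $\mathcal I$ has dimension at most
$$n-(\ell-\tfrac32)c .$$
We have $c\ge2$, and $c\ge4$ unless $\mathfrak g=\mathfrak{su}(2)$. Thus $\dim\mathcal I\le n-1$ always, and $\dim\mathcal I\le n-2$ unless $\ell=2$ and $\mathfrak g=\mathfrak{su}(2)$. In particular a general $q\in U$ has finite stabilizer.

If the stabilizer of $q$ has dimension $e$, the fibre of $\mathcal Z$ over $q$ is a vector space of dimension $n-k+e$. Over the open set where $e=0$, the scheme $\mathcal Z$ is therefore smooth and irreducible of dimension $2n-k$. The rest has dimension at most $\dim\mathcal I+n-k$. Since $\mathcal Z$ is defined by $k$ equations, it is an irreducible complete intersection. Outside the exceptional case it is smooth in codimension one.

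In the exceptional case, note that a singular point $(q,p)$ is annihilated by a nonzero $x$. For $\mathfrak k=\mathfrak{su}(2)$ such points are the quadruples of proportional vectors; they form a set of dimension $6$, while $\dim\mathcal Z=9$. For $\mathfrak k=\mathfrak u(1)$ they form a subspace of dimension $4$, while $\dim\mathcal Z=7$. Serre's criterion gives normality in all cases. ∎

**Lemma 1.3.** *A polynomial vanishing on a nonempty open subset of $Z$ lies in the ideal $(\mu)$. A smooth function on $\mathbb R\times V$ vanishing on $\mathbb R\times Z$ is a smooth combination of the components of $\mu$.*

*Proof.* By the Kempf–Ness theorem [22], $Q$ is homeomorphic to the irreducible affine variety $V/\!/K^{\mathbb C}$. The points of $Z$ with finite stabilizer correspond to its Zariski open stable locus. This locus is nonempty, by (1.2) and because $U\subset Z$. Hence the regular points of $\mu$ are dense in $Z$, and every germ of $Z$ has real dimension $2n-k$.

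The germs of the normal variety $\mathcal Z$ are irreducible and have complex dimension $2n-k$. So an analytic germ vanishing on $Z$ vanishes on $\mathcal Z$. This proves the first assertion. It also shows that $\mathbb R\times Z$ is a coherent analytic set whose ideal sheaf is generated by $\mu$. For a coherent set, Malgrange's theorem [17, VI.3.10] says that the analytic ideal generates the smooth one. ∎

Let $E$ be the Euler derivation of the cone $Q$. On $Q^{\rm top}$ the bracket defines an isomorphism $\sharp$ from 1-forms to vector fields, with $(df)^\sharp=\{f,\cdot\}$. Let $\theta$ be the 1-form with $\theta^\sharp=E$.

**Lemma 1.4.** *Let $D_t$ be a smooth family of derivations of the commutative algebra $C^\infty(Q)$. The function $\theta(D_t)$ on $\mathbb R\times Q^{\rm top}$ extends to an element of $C^\infty(\mathbb R\times Q)$.*

*Proof.* Let $A=(\mathbb R[V]/(\mu))^K$, with generators represented by invariant polynomials $\sigma_1,\dots,\sigma_u$. By (1.2), the variety $\mathcal Q=\operatorname{Spec}(A\otimes\mathbb C)=\mathcal Z/\!/K^{\mathbb C}$ is normal and irreducible. Its finitely many orbit type strata are complex symplectic manifolds whose inclusions are Poisson maps [19]. They have even dimension, so the complement of the open stratum has codimension at least two.

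On the open stratum the bracket is nondegenerate. The equation $\theta^\sharp=E$ therefore defines a regular 1-form there. As a rational form it can be written $c_0^{-1}\sum c_i\,d\sigma_i$ with $c_i\in A$, and this expression also gives $\theta$ on the dense subset of $Q^{\rm top}$ where $c_0\ne0$. By normality,
$$\theta(D)\in A\qquad\text{for every derivation } D \text{ of } A. \tag{1.5}$$

Let $P_1,P_2,\dots$ be finitely many generators of the relations among the $\sigma_i$ in $A$. Consider the $\mathbb R[V]$-module
$$\mathcal M=\Bigl\{y\in\mathbb R[V]^u:\ \sum_i(\partial_iP_j)(\sigma)\,y_i\in(\mu)\text{ for all }j\Bigr\}.$$
An invariant element $y$ of $\mathcal M$ defines a derivation of $A$ by $\sigma_i\mapsto y_i$.

Extend the functions $D_t\sigma_i$ to smooth invariant functions $y_i$ on $\mathbb R\times V$. By (1.3) they satisfy the equations defining $\mathcal M$, with smooth multipliers of $\mu$. Smooth germs are flat over analytic germs [17, VI.1.12], and hence over polynomials. Using a partition of unity, we conclude that $y$ is a smooth combination of generators of $\mathcal M$.

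Choose a finite-dimensional $K$-stable subspace $B$ generating $\mathcal M$. Then $y(t,v)=f(t,v)(v)$ for a smooth map $f:\mathbb R\times V\to B$. By averaging we may take $f$ equivariant. Schwarz's theorem [21], applied to $\mathbb R\times V\times B^*$, expresses $f$ as a combination of equivariant polynomial maps $V\to B$ with smooth invariant coefficients $g_\nu$. Consequently there are derivations $D_\nu$ of $A$ with
$$D_t\sigma_i=\sum_\nu g_\nu\,D_\nu\sigma_i\qquad\text{for all }i.$$
Thus $\theta(D_t)=\sum g_\nu\,\theta(D_\nu)$, and (1.5) finishes the proof. ∎

*Proof of Theorem 3.* Derivations are local, so we may work over a ball about the origin of $V$. After multiplying $D_t$ by a cut-off function, we may apply (1.4) on a smaller ball. We drop $t$ from the notation; all the constructions below are smooth in $t$.

On $Q^{\rm top}$ we have $D=\alpha^\sharp$ with $\alpha$ closed. By (1.4), the function $\alpha(E)=-\theta(D)$ is the restriction of a smooth invariant function $g$. Put
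$$h(v)=\int_0^1\bigl(g(\tau v)-g(0)\bigr)\frac{d\tau}{\tau},\qquad D'=D-\{h,\cdot\}.$$
The function $h$ is smooth and invariant, and $Eh=g-g(0)$. We claim that the Poisson derivation $D'$ vanishes.

The closed form $\alpha-dh$ has constant value on $E$, so it is invariant under $E$. The bracket has degree $-2$, whence $[E,D']=-2D'$. If $P$ is a homogeneous invariant polynomial of degree $e$, then $D'P$ is smooth and homogeneous of degree $e-2$ on $Z$. By Taylor's formula it is the restriction of a homogeneous polynomial of degree $e-2$, and it is zero if $e<2$.

In particular $D'|v|^2$ is constant. Hence $D'$ commutes with $\{|v|^2,\cdot\}$, which generates the action of the unit complex scalars on $Q$. Now let $P$ be a *holomorphic* invariant of degree $e$. Then $D'P$ has weight $e$ for this circle action. A polynomial of degree $e-2$ has no component of weight $e$, so $D'P=0$. The holomorphic invariants separate the points of $Q\cong V/\!/K^{\mathbb C}$. Therefore the local flow of $D'$ on $Q^{\rm top}$ is trivial, and $D'=0$. ∎

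Local Hamiltonians are unique up to locally constant functions. Indeed, a function with zero Hamiltonian derivation is annihilated by $E$, and so equals its value at the vertex.

## 2. Reduction to rank one

Let $r:\operatorname{Hom}(F,G)\to G$ be the holonomy along $\partial\Sigma^\circ$. We use the quasi-Hamiltonian 2-form $\omega$ on $\operatorname{Hom}(F,G)$ of [1, §9], whose momentum mapping is $r$. It is given by a universal formula in the scalar product and the Maurer–Cartan forms. Hence it is natural for homomorphisms of groups which induce isometric embeddings of Lie algebras.

For each smooth invariant function $f$ there is a unique vector field $v_f$ such that
$$\iota(v_f)\omega=df,\qquad dr(v_f)=0, \tag{2.1}$$
and $v_f$ is invariant [1, Prop. 4.6]. Reduction of $\omega$ gives the Atiyah–Bott form [1, §9], which also defines the bracket of [14] on the top stratum. With compatible sign conventions, continuity gives
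$$v_f(f')=-v_{f'}(f)=\{f,f'\}\qquad\text{on }N. \tag{2.2}$$
In the same way, $v_f$ descends to the Hamiltonian vector field of $f$ on any smooth reduced space.

From now on $G$ is nonabelian. Choose a maximal torus and a root $\alpha$, and let $S$ be the identity component of $\ker\alpha$. The centralizer $L$ of $S$ is connected and has roots $\pm\alpha$. So there is a finite covering $\mathrm{SU}(2)\times S\to L$. Put
$$\mathbb D=\operatorname{Hom}(F,\mathrm{SU}(2)),\qquad R=\operatorname{Hom}(\pi,\mathrm{SU}(2))\subset\mathbb D,\qquad \mathbb T=H^1(\Sigma;S).$$
With the scalar product induced from $\mathfrak g$, the quasi-Hamiltonian space of $\mathrm{SU}(2)\times S$ is the product of $\mathbb D$ with the symplectic torus $\mathbb T$. When $G$ has rank one, $\mathbb T$ is a point.

The covering induces a map $j:\mathbb D\times\mathbb T\to G^{2\ell}$. Since $R$ is connected, it also induces a map $R\times\mathbb T\to N$, again written $j$. A traceless element of $\mathrm{SU}(2)$ is conjugate to $\operatorname{diag}(i,-i)$, which acts by $-1$ on the root space of $\alpha$, whereas $S$ acts trivially there. Hence
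$$\operatorname{tr}\rho(b)=0\ \Longrightarrow\ W_b\bigl(j(\rho,\chi)\bigr)=0\quad\text{for all }\chi\in\mathbb T. \tag{2.3}$$

**Lemma 2.4.** *For every smooth invariant function $f$ on $G^{2\ell}$, the vector fields $v_{f\circ j}$ and $v_f$ are $j$-related.*

*Proof.* Being invariant, $v_f$ is tangent to the fixed point set $L^{2\ell}$ of $S$. Its restriction lifts to the covering space $\mathbb D\times\mathbb T$. By naturality the lift satisfies (2.1) for $f\circ j$. ∎

A *Hamiltonian map* of $\mathbb D\times\mathbb T$ will mean the time-one map of $v_{h_t}$, where $h_t$ is a smooth family of invariant functions. Such a map preserves $r$.

**Proposition 2.5.** *Let $\Psi_t$ be a Poisson isotopy of $N$. There are a Hamiltonian map $\Phi$ of $\mathbb D\times\mathbb T$ and a translation $\tau$ of $\mathbb T$ such that*
$$\Psi_1\circ j=j\circ\tau\circ\Phi\qquad\text{on }R\times\mathbb T .$$

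*Proof.* The formula $D_tf=\bigl(\partial_t(f\circ\Psi_t)\bigr)\circ\Psi_t^{-1}$ defines a smooth family of Poisson derivations. Theorem 3 gives local Hamiltonians $h^O_t$, whose differences are locally constant for fixed $t$.

Pull these back to $(R/\mathrm{SU}(2))\times\widetilde{\mathbb T}$, where $\widetilde{\mathbb T}$ is the universal cover of $\mathbb T$. This space is simply connected [3]. Continuation along paths gives a function $\tilde h_t$ which vanishes at a base point and locally differs from $h^O_t\circ j$ by a smooth function of $t$. A deck transformation changes $\tilde h_t$ by a constant. Thus
$$\tilde h_t=h_t+\lambda_t,$$
where $\lambda_t$ is linear on $\widetilde{\mathbb T}$ and $h_t$ descends to $(R/\mathrm{SU}(2))\times\mathbb T$. A partition of unity extends $h_t$ to a smooth family of invariant functions on $\mathbb D\times\mathbb T$.

Put $u_t=v_{h_t}+v_{\lambda_t}$; the second term is a constant vector field on $\mathbb T$. Let $f$ be an invariant function on $G^{2\ell}$. The flow of $v_{f\circ j}$ preserves $R\times\mathbb T$. On this set, (2.2) and (2.4) therefore give
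$$u_t(f\circ j)=-v_{f\circ j}(h^O_t\circ j)=\{h^O_t,f\}\circ j=(D_tf)\circ j .$$
Let $\Theta_t$ be the flow of $u_t$. The functions $f_t=f\circ\Psi_t^{-1}$ satisfy $\partial_tf_t+D_tf_t=0$, so $f_t\circ j\circ\Theta_t$ is independent of $t$. Hence $j\circ\Theta_t=\Psi_t\circ j$ on $R\times\mathbb T$.

Finally $\Theta_t=\tau_t\circ\Phi_t$, where $\tau_t$ is the flow of $v_{\lambda_t}$ and $\Phi_t$ is generated by $h_t\circ\tau_t$. ∎

## 3. Three-manifolds

In this section $C$ is irreducible, $s\geq1$, and none of the disjoint curves $b_1,\dots,b_s\subset\Sigma^\circ$ bounds a disc in $C$.

**Lemma 3.1.** *There are a closed oriented irreducible 3-manifold $Y=C\cup_\Sigma Y_+$, disjoint tori $T_1,\dots,T_s$ in the interior of $Y_+$, and a closed 1-manifold $w$ in the interior of $Y_+$, such that:*

1. *$w\cdot T_i$ is odd for every $i$;*
2. *$b_i$ is joined to an essential simple closed curve in $T_i$ by an annulus in $Y_+$ whose interior misses all the tori.*

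*Proof.* The manifold $C$ is irreducible with boundary of positive genus. Hence it is aspherical and $\pi_1(C)$ is torsion free. By Dehn's lemma each $b_i$ is nontrivial in $\pi_1(C)$, and so has infinite order.

Add an exterior collar to $C$. For each $i$, attach a copy of $T^2\times[0,1]$ by identifying an essential annulus in $T^2\times0$ with an annular neighbourhood of $b_i$ in the outer boundary of the collar. Call the result $C'$, and let $T_i$ be the middle torus of the $i$-th copy. Then (2) holds.

The pieces are aspherical and the annuli are $\pi_1$-injective on both sides, so $C'$ is aspherical. The $T_i$ are parallel to $s$ of the $s+1$ components of $\partial C'$. They are therefore independent in $H_2(C';\mathbb Z/2)$.

The reflection trick of Davis [7, §11.1] embeds any compact oriented aspherical manifold in a closed oriented aspherical manifold of the same dimension which retracts onto it. Apply it to $C'$ to obtain $Y$. By the Poincaré conjecture, $Y$ is irreducible.

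Because of the retraction, the $T_i$ remain independent in $H_2(Y;\mathbb Z/2)$. Thus $Y\setminus\bigcup T_i$ is connected. As $\Sigma$ is connected, so is $Y_+\setminus\bigcup T_i$. For each $i$ choose a loop in the interior of $Y_+$ which crosses $T_i$ once and misses the other tori. Make these loops disjoint and let $w$ be their union. ∎

We now arrange a splitting of $Y$ along a surface containing $\Sigma^\circ$. Cut $Y$ along $T_1$. The result is a connected manifold $Y'=C\cup_\Sigma Y'_+$ with boundary tori $T_-$ and $T_+$.

Write $C$ as a handlebody $H$ with 2-handles attached; call these the *lower handles*. The connected cobordism $Y'_+$ from $\Sigma\sqcup T_-$ to $T_+$ has a decomposition into 1-handles followed by 2-handles. Call these 1-handles the *upper handles*, and let $B$ be their union with a collar of $T_-$. The ends of the lower handles and the feet of the upper handles on $\Sigma$ are finitely many discs. After an isotopy they are pairwise disjoint and lie in $\Delta$. Put
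$$C_1=H\cup B,\qquad C_2=\overline{Y'\setminus C_1},\qquad \Sigma^+=C_1\cap C_2. \tag{3.2}$$

The manifold $C_1$ is a connected compression body with negative boundary $T_-$. The closure of $Y'\setminus(C\cup B)$ is a compression body with negative boundary $T_+$. The manifold $C_2$ is obtained from it by attaching the lower handles as 1-handles, so $C_2$ is such a compression body as well.

The closed connected surface $\Sigma^+$ contains $\Sigma^\circ$. Let $\Sigma''$ be the complementary subsurface, which has one boundary circle. By construction:

**(3.3)** *The attaching circles of the lower handles, the belt circles of the upper handles, and the points of $w\cap\Sigma^+$ all lie in $\Sigma''$.*

We put $w$ in general position. Since $\Sigma^+$ is homologous to $T_1$, the number $w\cdot\Sigma^+$ is odd.

## 4. Intersections

A *twisted flat connection* on a submanifold of $Y$ or $Y'$ is a flat $\mathrm{SU}(2)$-connection on the complement of $w$ with holonomy $-1$ around $w$. On a torus meeting $w$ an odd number of times, the holonomies along a pair of generators anticommute. They are therefore traceless, and there is exactly one such connection up to isomorphism.

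The moduli space of twisted flat connections on $\Sigma^+$ is
$$M=\{(\rho,\rho'')\in\mathbb D\times\mathbb D'':\ r(\rho)\,r''(\rho'')=-1\}\big/\mathrm{SU}(2).$$
Here $\rho$ is the holonomy on $\Sigma^\circ$, and $\rho''\in\mathbb D''=\mathrm{SU}(2)^{2\operatorname{genus}\Sigma''}$ determines the restriction to $\Sigma''$. The space $M$ is a closed, simply connected, monotone symplectic manifold with minimal Chern number two [2].

Let $L_i\subset M$ be the set of connections which extend over the compression body $C_i$. It is an embedded Lagrangian submanifold, diffeomorphic to a product of copies of $\mathrm{SU}(2)$. We use the following two theorems.

**Theorem 4.1** (Kronheimer–Mrowka [16, Thm. 7.21]). *If $Y$ is a closed oriented irreducible 3-manifold and $w$ has odd intersection number with a closed connected oriented surface in $Y$, then the instanton homology $I_*(Y,w)$ has positive rank.*

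**Theorem 4.2** (Daemi–Fukaya–Lipyanskiy [4]; cf. [5]). *Let $Y$ be the union of two compression bodies along a surface $\Sigma^+\sqcup T^2$, both components of which have odd intersection number with $w$. Then the Lagrangian Floer homology $HF(L_1,L_2)$ is isomorphic to $I_*(Y,w)$, the latter taken in its $\mathbb Z/4$-graded form.*

The $\mathbb Z/8$-graded group consists of two copies of the $\mathbb Z/4$-graded one. In our situation it follows that $HF(L_1,L_2;\mathbb Z/2)\ne0$.

The saturation $\Lambda_1$ of the image of $H^1(C;\mathbb Z)$ in $H^1(\Sigma;\mathbb Z)$ is a Lagrangian direct summand. Choose a Lagrangian complement $\Lambda_2$, and put $\mathbb T_i=\Lambda_i\otimes S$. These are Lagrangian subtori with $\mathbb T=\mathbb T_1\times\mathbb T_2$. Since $S$ is divisible, every element of $\mathbb T_1$ extends to a homomorphism $\pi_1(C)\to S$.

**Lemma 4.3.** *No Hamiltonian diffeomorphism of $M\times\mathbb T$ displaces $L_1\times\mathbb T_1$ from $L_2\times\mathbb T_2$.*

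*Proof.* The $L_i$ are simply connected and $\pi_2(\mathbb T,\mathbb T_i)=0$. Hence the products $L_i\times\mathbb T_i$ are monotone, with the same constant, and their Maslov numbers are divisible by four.

Consider an annulus with one boundary circle on each of them. The two circles have the same class in $\pi_1(\mathbb T)$, and this class lies in $\pi_1(\mathbb T_1)\cap\pi_1(\mathbb T_2)=0$. So both circles can be capped off inside the Lagrangians, and area is proportional to index for annuli as well.

Under these conditions, Floer homology with coefficients in $\mathbb Z/2$ is defined and invariant under Hamiltonian isotopy [20]. Compute it with product data. The tori $\mathbb T_1$ and $\mathbb T_2$ meet transversally in one point, and the only holomorphic strip between them is the constant one, which is regular. The complex is thus that of $(L_1,L_2)$, whose homology is nonzero. ∎

**Proposition 4.4.** *Let $\Phi$ be a Hamiltonian map of $\mathbb D\times\mathbb T$. There is a point $(\rho_1,\chi_1)\in R\times\mathbb T$, extending to $\pi_1(C)$, whose image $(\rho_2,\chi_2)$ under $\Phi$ satisfies $\operatorname{tr}\rho_2(b_i)=0$ for all $i$.*

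*Proof.* Let $h_t$ generate $\Phi$. Regard it as a function on $\mathbb D\times\mathbb D''\times\mathbb T$ independent of $\mathbb D''$. The quasi-Hamiltonian form of this space is the sum of the forms of the factors and a fusion term which is bilinear in $dr$ and $dr''$ [1, §6]. The vector field $v_{h_t}$, extended by zero along $\mathbb D''$, is annihilated by both $dr$ and $dr''$. So it still satisfies (2.1). It follows that
$$[\rho_1,\rho'',\chi_1]\longmapsto[\rho_2,\rho'',\chi_2],\qquad(\rho_2,\chi_2)=\Phi(\rho_1,\chi_1),$$
is a Hamiltonian diffeomorphism of $M\times\mathbb T$.

By (4.3) we can choose such a point with
$$A_1=[\rho_1,\rho'']\in L_1,\qquad A_2=[\rho_2,\rho'']\in L_2,\qquad\chi_1\in\mathbb T_1 .$$
The connections $A_1$ and $A_2$ have isomorphic restrictions to $\Sigma''$. We apply (3.3) twice.

First, $A_2$ extends over $C_2$, which contains the lower handles. So its holonomy along their attaching circles is trivial, and the same is then true for $A_1$. Thus $A_1$, which extends over $H$, extends over the lower handles as well, and hence over $C$. As $w$ misses $C$, this says that $\rho_1$ lies in $R$ and extends to $\pi_1(C)$.

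Second, $A_1$ extends over the upper handles. The condition for extending over such a handle only prescribes the holonomy $\pm1$ along its belt circle, so $A_2$ satisfies it too. Therefore $A_2$ extends from $C_2$ over the upper handles, and then over the collar of $T_-$. We obtain a twisted flat connection on $C_2\cup B\supset Y'_+$ whose holonomy on $\Sigma^\circ$ is $\rho_2$.

By (3.1)(2), the element $\rho_2(b_i)$ is conjugate, up to sign, to the holonomy along a generator of $T_i$. For $i=1$ we use the appropriate copy $T_\pm$. This holonomy is traceless by (3.1)(1). ∎

*Proof of Theorem 2.* If some $b_i$ bounds a disc, then (2) fails for $\Psi=\mathrm{id}$.

Assume (1). Write $C$ as the connected sum of an irreducible manifold $C_0$ with boundary $\Sigma$ and a closed manifold. Then $N_{C_0}=N_C$, and no $b_i$ bounds a disc in $C_0$. So we may assume that $C$ is irreducible. We may also isotope the $b_i$ into $\Sigma^\circ$.

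Let $\Psi=\Psi_1$ for a Poisson isotopy. Take $\Phi$ and $\tau$ from (2.5), and then $(\rho_1,\chi_1)$ from (4.4). The point $x=j(\rho_1,\chi_1)$ lies in $N_C$, and
$$\Psi(x)=j(\rho_2,\tau\chi_2).$$
By (2.3), every $W_{b_i}$ vanishes at $\Psi(x)$. Since $N_C$ is compact, the existence of such a point persists under uniform limits of $\Psi$. ∎

## 5. Mapping classes

We need one more elementary fact about 3-manifolds.

**Lemma 5.1.** *For each nonseparating simple closed curve $a\subset\Sigma$ there is a compact connected oriented 3-manifold $C_a$ with boundary $\Sigma$ in which, up to isotopy, $a$ is the only nonseparating simple closed curve bounding a disc.*

*Proof.* Let $X$ be the orientable twisted interval bundle over the closed nonorientable surface of Euler characteristic $2-\ell$. Its boundary is incompressible and has genus $\ell-1$. Attach a 1-handle along discs $E_+,E_-\subset\partial X$, and identify the new boundary with $\Sigma$ so that the belt circle becomes $a$. This defines $C_a$.

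Let $b$ be nonseparating, bounding a disc, and in minimal position with $a$. Suppose that it meets $a$. Remove the circles of intersection of its disc with the cocore, and take an outermost arc. We obtain a subarc of $b$ with both ends on one foot, say $E_+$, which closes up through $E_+$ to a curve bounding a disc in $X$. By incompressibility this curve bounds a disc in $\partial X$, and by minimality that disc contains $E_-$. Again by minimality, every arc of $b\setminus a$ starting on $E_-$ must then end on $E_+$. So $E_+$ carries more endpoints than $E_-$, which is impossible.

Hence $b$ misses $a$, and it bounds a disc in $\partial X$. As $b$ is nonseparating, this disc contains exactly one foot. Thus $b$ is isotopic to $a$. ∎

*Proof of Theorem 1.* A mapping class fixing every $a_i$ up to isotopy commutes with a generating set, and so is central. Hence there is an $i$ for which $a=\beta^{-1}(a_i)$ is not isotopic to $a_i$. By (5.1), the curve $a$ bounds a disc in $C_a$ and $a_i$ does not.

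Given $\Psi\in\mathcal P$, Theorem 2 provides $x\in N_{C_a}$ with $W_{a_i}(\Psi x)=0$. On the other hand,
$$W_{a_i}(\beta x)=W_a(x)=1 .$$
As $W_{a_i}$ takes values in $[0,1]$, the maximum in the statement equals $1$. ∎

**Corollary 5.2.** *Let $G$ be nonabelian and $\ell\ge3$. The closed group of homeomorphisms of $N$ generated by the mapping classes and the Poisson isotopies is $\mathcal P\rtimes\operatorname{Mod}(\Sigma)$. Its group of connected components is $\operatorname{Mod}(\Sigma)$.*

*Proof.* The group $\mathcal P$ is closed, connected, and normalized by $\operatorname{Mod}(\Sigma)$. The pseudo-metric
$$d(f,g)=\max_i\max_N|W_{a_i}\circ f-W_{a_i}\circ g|$$
is continuous and right invariant. For $\beta\ne1$ and $\Psi\in\mathcal P$, Theorem 1 gives $d(\beta\Psi,\mathrm{id})=d(\beta,\Psi^{-1})=1$. Thus the product $\operatorname{Mod}(\Sigma)\cdot\mathcal P$ is semidirect and coincides with $\mathcal P$ near the identity. It is a locally closed subgroup, hence closed, and $\mathcal P$ is open in it. ∎

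**Corollary 5.3.** *Let $G$ be nonabelian, and let $C$ and $C'$ be compact connected oriented 3-manifolds with boundary $\Sigma$. If $\Psi(N_C)\subset N_{C'}$ for some $\Psi\in\mathcal P$, then every simple closed curve bounding a disc in $C'$ bounds a disc in $C$. If both are handlebodies, the identity of $\Sigma$ extends to a diffeomorphism $C\to C'$.*

*Proof.* If $b$ bounds a disc in $C'$, then $W_b=1$ on $\Psi(N_C)$, and Theorem 2 applies. A handlebody is determined by a complete system of meridians. ∎

**Remark 5.4.** The uniform topology matters in Theorem 1. For $G=\mathrm{SU}(2)$, Goldman's description of twist flows [11] shows that the Dehn twist along $b$ agrees with the time-one map of a twist flow outside an arbitrarily small neighbourhood of the set $\{\rho(b)=-1\}$. Thus a Dehn twist is a limit in measure of Hamiltonian maps. For essential $b$, Theorem 1 shows that it is not a uniform limit of them.

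## References

[1] A. Alekseev, A. Malkin and E. Meinrenken, *Lie group valued moment maps*, J. Differential Geom. **48** (1998), 445–495.

[2] M. Atiyah and R. Bott, *The Yang–Mills equations over Riemann surfaces*, Phil. Trans. R. Soc. London A **308** (1983), 523–615.

[3] I. Biswas, S. Lawton and D. Ramras, *Fundamental groups of character varieties: surfaces and tori*, Math. Z. **281** (2015), 415–425.

[4] A. Daemi, K. Fukaya and M. Lipyanskiy, *Lagrangians, SO(3)-instantons and the Atiyah–Floer conjecture*, arXiv preprint, 2021.

[5] A. Daemi and C. Scaduto, *The mapping class group action on the odd character variety is faithful*, arXiv:2503.13350.

[6] A. Daemi and C. Scaduto, *On symplectic aspects of SU(2) character varieties for punctured surfaces*, arXiv:2609.28907.

[7] M. W. Davis, *The Geometry and Topology of Coxeter Groups*, Princeton University Press, 2008.

[8] S. Dostoglou and D. Salamon, *Instanton homology and symplectic fixed points*, in: Symplectic Geometry, London Math. Soc. Lecture Note Ser. **192** (1993), 57–93.

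[9] B. Farb and D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[10] A. Floer, *Instanton homology, surgery, and knots*, in: Geometry of Low-Dimensional Manifolds 1, London Math. Soc. Lecture Note Ser. **150** (1990), 97–114.

[11] W. M. Goldman, *Invariant functions on Lie groups and Hamiltonian flows of surface group representations*, Invent. Math. **85** (1986), 263–302.

[12] H.-C. Herbig and G. W. Schwarz, *The Koszul complex of a moment map*, J. Symplectic Geom. **11** (2013), 497–508.

[13] H.-C. Herbig, G. W. Schwarz and C. Seaton, *When does the zero fiber of the moment map have rational singularities?*, Geom. Topol. **28** (2024).

[14] J. Huebschmann, *Poisson structures on certain moduli spaces for bundles on a surface*, Ann. Inst. Fourier **45** (1995), 65–91; dg-ga/9411009.

[15] L. Jeffrey and J. Weitsman, *Bohr–Sommerfeld orbits in the moduli space of flat connections and the Verlinde dimension formula*, Comm. Math. Phys. **150** (1992), 593–630.

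[16] P. Kronheimer and T. Mrowka, *Knots, sutures, and excision*, J. Differential Geom. **84** (2010), 301–364.

[17] B. Malgrange, *Ideals of Differentiable Functions*, Oxford University Press, 1966.

[18] C. Manolescu and C. Woodward, *Floer homology on the extended moduli space*, in: Perspectives in Analysis, Geometry, and Topology, Progr. Math. **296** (2012), 283–329.

[19] M. Mayrand, *Stratification of singular hyperkähler quotients*, arXiv:1807.05992.

[20] Y.-G. Oh, *Floer cohomology of Lagrangian intersections and pseudo-holomorphic disks I*, Comm. Pure Appl. Math. **46** (1993), 949–993.

[21] G. W. Schwarz, *Smooth functions invariant under the action of a compact Lie group*, Topology **14** (1975), 63–68.

[22] G. W. Schwarz, *The topology of algebraic quotients*, in: Topological Methods in Algebraic Transformation Groups, Progr. Math. **80** (1989), 135–151.

[23] R. Sjamaar and E. Lerman, *Stratified symplectic spaces and reduction*, Ann. of Math. **134** (1991), 375–422.

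[24] I. Smith, *Floer cohomology and pencils of quadrics*, Invent. Math. **189** (2012), 149–250.

[25] R. Zentner, *Integer homology 3-spheres admit irreducible representations in SL(2,ℂ)*, Duke Math. J. **167** (2018), 1643–1712.
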